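\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IB}{\mathbb{B}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\match}{\operatorname{match}}

\title{On negations in hazard-free circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikenmeyer, Komarath, Lenzen, Lysikov, Mokhov, and Sreenivasaiah proved that the hazard-free circuit complexity of a monotone Boolean function equals its monotone circuit complexity.
We derive this theorem from one observation: when every input is either $0$ or unstable, all negations of a circuit can be moved to its \emph{output} without adding gates.
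The observation is verified by a table with six entries.

The proof needs neither the calculus of derivatives of the original argument nor the normal forms of Jukna's later one.
It allows negations anywhere in the circuit and loses no constant factor.
The general hazard-derivative lower bound for non-monotone functions follows in a few more lines.
\end{abstract}

\section{Introduction}

This paper concerns the price of avoiding \emph{hazards}, which occur when an undetermined input signal spoils an output that does not depend on it.
For monotone functions the price is known exactly: avoiding hazards is as expensive as avoiding negations \cite{IKL19}.
Our purpose is to give a simpler proof of this fact.

\subsection{Three-Valued Logic and Hazards}

Kleene's logic \cite[\S64]{Kle52} adds an \emph{unstable} value $\mfu$ to the \emph{stable} values $\IB=\{0,1\}$.
Order the set $\IT=\{0,\mfu,1\}$ by $0<\mfu<1$ and put
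\[
a\wedge b=\min(a,b),\qquad a\vee b=\max(a,b),\qquad \neg0=1,\quad \neg\mfu=\mfu,\quad \neg1=0.
\]
A circuit over $\wedge,\vee,\neg$ can then be evaluated on any $x\in\IT^n$.
The \emph{resolutions} of $x$ are the Boolean vectors that agree with $x$ in its stable positions.

\begin{definition}[Hazard]
A vector $x\in\IT^n$ is a \emph{hazard} of a circuit $C$ if $C(x)=\mfu$ although $C$ is constant on the resolutions of $x$.
A circuit without hazards is \emph{hazard-free}.
\end{definition}

For instance, $x_1\wedge\neg x_1$ has a hazard at $x_1=\mfu$.
A circuit without $\neg$-gates is \emph{monotone}.
We write $L_\mfu(f)$ and $L_+(f)$ for the least size of a hazard-free and of a monotone circuit for $f$, respectively.

\subsection{Our Contribution}

\paragraph*{A short proof.}
We reprove the main theorem of Ikenmeyer et al.\ in its original circuit model.

\begin{theorem}[{\cite[Thm.~1.3]{IKL19}}]\label{thm:main}
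Every monotone Boolean function $f$ satisfies $L_\mfu(f)=L_+(f)$.
\end{theorem}

It is customary to push negations towards the inputs of a circuit, which may double its size.
We push them the other way.
De Morgan's laws carry negations forward through a gate whose inputs are both negated, so the only obstacle is a gate with exactly one negated input.
But for $a,b\in\{0,\mfu\}$ we have $a\le\mfu\le\neg b$, and therefore
\[
a\wedge\neg b=a,\qquad a\vee\neg b=\neg b.
\]
The obstructing gate is just a wire.
Hence, on $\{0,\mfu\}^n$, every circuit is a monotone circuit followed by at most one negation (Lemma~\ref{lem:push}).
If the circuit is hazard-free and computes a nonconstant monotone $f$, then this monotone circuit computes $f$.

\paragraph*{Non-monotone functions.}
For $f\colon\IB^n\to\IB$ and $x,y\in\IB^n$, the \emph{hazard derivative} $\diff f(x;y)$ is $1$ if $f(x\oplus z)\ne f(x)$ for some Boolean $z\le y$, and $0$ otherwise.
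Our proof also gives the general bound behind the non-monotone results of \cite{IKL19}.

\begin{theorem}[{\cite[Thm.~4.9]{IKL19}}]\label{thm:derivative}
For all $f\colon\IB^n\to\IB$ and $x\in\IB^n$ we have $L_+(\diff f(x;\cdot))\le L_\mfu(f)$.
\end{theorem}

Exponential separations now follow as in \cite{IKL19}, by inserting a monotone lower bound.
Let $\match_n\colon\IB^{n\times n}\to\IB$ accept the adjacency matrices of bipartite graphs with a perfect matching, and let $\det_n$ be the $n\times n$ determinant over $\mathbb{F}_2$.

\begin{corollary}[with the monotone bound of \cite{CGRSS25}]\label{cor:separation}
Both $\match_n$ and $\det_n$ have circuits of polynomial size, and both require hazard-free circuits of size at least $2^{n^{1/3-o(1)}}$.
\end{corollary}

\paragraph*{Further results.}
Theorems~\ref{thm:main} and~\ref{thm:derivative} also hold for several outputs, for depth, for formula size, and when negations are free of charge.
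None of these versions needs a new argument, see Section~\ref{sec:variants}.

\section{Related work}

Huffman \cite{Huf57} showed that hazards can always be avoided, and Eichelberger \cite{Eic65} analyzed them with three-valued logic.
Superpolynomial lower bounds for general hazard-free circuits first appeared in \cite{IKL19}.

The proof in \cite{IKL19} defines derivatives of ternary functions, shows that they are monotone, and establishes a chain rule.
It then builds a circuit on $2n$ inputs that computes each gate together with its derivative, fixes $n$ of the inputs, and collapses the resulting subcircuits to monotone gates.
We owe to that proof the idea of testing a circuit on the inputs obtained by destabilizing one fixed Boolean vector, and we arrive at the same monotone circuit.
What is new here is the route: we rewrite the given circuit by identities, and all of the steps just listed disappear.

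The simplest earlier proof that we know is due to Jukna \cite{Juk21}.
He considers circuits in which only variables are negated, and replaces the negated variables by~$1$.
One inequality between the resulting function and $f$ follows from monotonicity.
For the other, he expands the circuit into its formal disjunctive normal form, which computes the same ternary function, and constructs a hazard from an offending term.
The replacement rule is not valid in the presence of inner negations: it turns the hazard-free circuit $\neg(\neg x_1\wedge\neg x_2)$ into the constant~$0$.
Applied after the usual doubling, his theorem gives $L_+(f)\le 2L_\mfu(f)$ in the model of \cite{IKL19}.
Our proof has no expansion and no hazard to construct, and it gives equality in that model.
A third proof, for formula size and depth only, uses Karchmer--Wigderson games \cite{IKS23}.

The algebraic facts we use are classical.
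The inequality $a\le\neg b$ for $a,b\le\mfu$ is an instance of the law $a\wedge\neg a\le b\vee\neg b$ of Kleene algebras \cite{Kal58}.
That minimum and maximum commute with order-preserving maps is the reason for the zero-one principle for sorting networks \cite[\S5.3.4]{Knu73}.
Rosenmann \cite{Ros15} tracks signs and magnitudes through circuits with minimum, maximum, and negation for the purpose of hardware verification.

\section{Definitions}

The sources of a circuit are variables and the constants $0$ and $1$.
Its gates are $\wedge$ and $\vee$, of fan-in two, and $\neg$, which may occur anywhere.
Sources and gates together are called \emph{nodes}, and the \emph{size} is the number of gates.
Since $\neg$ is an order-reversing involution of $\IT$, De Morgan's laws hold in $\IT$.

For $y\in\IB^n$, let $\mfu y\in\{0,\mfu\}^n$ be $y$ with each $1$ changed to $\mfu$.
Its resolutions are the Boolean vectors $z\le y$.
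We use hazard-freeness in the following standard form.

\begin{lemma}\label{lem:standard}
Let $C$ be a hazard-free circuit for $f$ and let $x\in\IT^n$.
Then $C(x)=\mfu$ iff $f$ is not constant on the resolutions of $x$.
\end{lemma}
\begin{proof}
``Only if'' is the definition.
Conversely, a gate with a stable output keeps this output when its unstable inputs are resolved.
By induction along the circuit, a stable value $C(x)$ is therefore the value of $C$ on every resolution of $x$.
\end{proof}

\section{Hazard-free size and monotone size}

We begin with the easy inequality $L_\mfu(f)\le L_+(f)$.

\subsection{Monotone circuits commute with rounding}

For $b\in\IB$, let $\rho_b\colon\IT\to\IB$ replace $\mfu$ by $b$; on vectors it acts coordinatewise.
This map preserves the order and fixes the constants, so it commutes with $\wedge$ and $\vee$, and every monotone circuit $M$ satisfies
\begin{equation}\label{eq:round}
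M(\rho_b(x))=\rho_b(M(x))\qquad\text{for all }x\in\IT^n.
\end{equation}

\begin{lemma}\label{lem:easy}
A monotone circuit $M$ has no hazard.
\end{lemma}
\begin{proof}
If $M(x)=\mfu$, then by \eqref{eq:round} the resolutions $\rho_0(x)$ and $\rho_1(x)$ give the outputs $0$ and~$1$.
\end{proof}

\subsection{Moving negations to the output}

The next lemma applies to all circuits, with or without hazards.

\begin{lemma}\label{lem:push}
Let $C$ be a circuit with $s$ binary gates and any number of negations.
There is a monotone circuit $M$ of size at most $s$, not using the constant $1$, such that $C=M$ throughout $\{0,\mfu\}^n$ or $C=\neg M$ throughout $\{0,\mfu\}^n$.
\end{lemma}
\begin{proof}
Regard all nodes as functions on $\{0,\mfu\}^n$.
We build $M$ from the variables and the constant $0$, so its nodes take only the values $0$ and $\mfu$.
Going through $C$ in topological order, we write each node of $C$ as $a$ or as $\neg a$ for some node $a$ of $M$.

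The variables, $0$, and $1=\neg0$ already have this form, and a $\neg$-gate preserves it.
For a binary gate, De Morgan's laws and $a\le\mfu\le\neg b$ give
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
\text{inputs} & a,\ b & a,\ \neg b & \neg a,\ \neg b\\ \hline
\wedge & a\wedge b & a & \neg(a\vee b)\\
\vee & a\vee b & \neg b & \neg(a\wedge b)
\end{array}
\]
Each entry has the required form once we add at most one gate to $M$.
The output of $M$ is the node used for the output of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:easy} gives $L_\mfu(f)\le L_+(f)$.
For the converse we may assume $f(0)=0$, since otherwise $f$ is the constant $1$ and both sides are $0$.
Let $C$ be a hazard-free circuit for $f$, and take $M$ from Lemma~\ref{lem:push}.
For every $y\in\IB^n$,
\begin{equation}\label{eq:chain}
M(y)=1\iff M(\mfu y)=\mfu\iff C(\mfu y)=\mfu\iff f\text{ is not constant on }\{z\in\IB^n: z\le y\}.
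\end{equation}
The first step is \eqref{eq:round} for $b=1$, together with $M(\mfu y)\in\{0,\mfu\}$.
The second holds because $\neg$ fixes $\mfu$ and exchanges $0$ and $1$.
The third is Lemma~\ref{lem:standard}.
As $f$ is monotone and $f(0)=0$, the last condition says that $f(y)=1$.
So $M$ computes $f$, and it is no larger than $C$.
\end{proof}

\subsection{Lower bounds for arbitrary functions}

No assumption on $f$ was used to obtain \eqref{eq:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Take a hazard-free circuit for $f$ and negate its $i$th input whenever $x_i=1$.
This adds no binary gate.
The new circuit computes $z\mapsto f(x\oplus z)$, and it is hazard-free because negating coordinates maps the resolutions of a vector onto the resolutions of its image.
For this circuit and this function, \eqref{eq:chain} states that $M(y)=\diff f(x;y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
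Both functions are computable in polynomial time and hence have circuits of polynomial size.
By \cite[Thm.~1]{CGRSS25}, $L_+(\match_n)\ge 2^{n^{1/3-o(1)}}$, so Theorem~\ref{thm:main} settles $\match_n$.
For $\det_n$ we follow \cite{IKL19}.
If some permutation matrix $z$ satisfies $z\le y$, then $\det_n(z)=1\ne\det_n(0)$.
Otherwise every term in the Leibniz expansion of $\det_n(z)$ vanishes, for all $z\le y$.
Thus $\diff\det_n(0;\cdot)=\match_n$, and Theorem~\ref{thm:derivative} applies.
\end{proof}

\subsection{Other complexity measures}\label{sec:variants}

\paragraph*{Several outputs.}
The proof of Lemma~\ref{lem:push} represents all nodes of $C$ in a single circuit $M$.
Applying \eqref{eq:chain} to each output proves both theorems for maps $\IB^n\to\IB^m$, such as Boolean matrix multiplication.
(In Theorem~\ref{thm:main}, an output that is identically $1$ is supplied by the constant.)

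\paragraph*{Depth and formulas.}
Each entry of the table either joins $a$ and $b$ by one gate or keeps just one of them.
By induction, $M$ is no deeper than $C$, and a formula is turned into a formula with at most as many leaves.
Hence both theorems hold for depth and for formula size.

\paragraph*{Counting negations.}
The size of $M$ is bounded by the number of \emph{binary} gates of $C$, so both theorems remain true if negations are not counted.
If they are counted, a smallest hazard-free circuit for a monotone function contains none, since $M$ would otherwise be smaller.
This is the analogue, for unrestricted negations, of Jukna's result that optimal hazard-free circuits for monotone functions are monotone \cite{Juk21}.

\section{Future directions}

Lemma~\ref{lem:push} works because each variable is confined to $\mfu$ and one stable value.
Arguments of this kind see a single hazard derivative, and this does not always give the true complexity.
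For formulas it falls short on the multiplexer \cite{IKS23}, and it is exact only for unate functions \cite{LS24}.
Is there a comparably simple rewriting argument that treats several base points at once, and so gives circuit lower bounds beyond Theorem~\ref{thm:derivative}?

\end{document}
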